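\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\HQ}{\mathcal{Q}}
\newcommand{\HL}{\mathcal{L}}
\newcommand{\HB}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Lw}{L^{1,\infty}_0}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Invariant subspaces of de Branges-Rovnyak spaces]{Invariant subspaces of the shift operator on nonextreme de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

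\begin{abstract}
For every nonextreme point $b$ of the unit ball of $H^\infty$, we parametrize the invariant subspaces of the forward shift on $H(b)$ and determine their inclusions. Each one is given by an inner function and a single weak-type condition on the circle. When $|b|$ approaches $1$ at only finitely many boundary points, the subspaces with a given inner factor form a finite product of chains. These chains are finite if the pythagorean mate of $b$ has a polynomial lower bound. Once any faster decay is allowed, every nonempty compact subset of the line occurs as such a chain.
\end{abstract}
\subjclass[2020]{46E22, 47A15, 30H45, 34A55}
\keywords{de Branges-Rovnyak space; shift invariant subspace; cyclic vector; ordering theorem; canonical system}
\maketitle

\section*{INTRODUCTION}

Write $\D$ for the unit disc, $\T$ for its boundary and $m$ for normalized arc length. Functions in the Hardy spaces $H^p$ and in the Smirnov class $N^+$ are identified with their boundary values. For an inner function $\Theta$, put $K_\Theta=H^2\ominus\Theta H^2$. A function $b$ in the unit ball of $H^\infty$ determines the de Branges-Rovnyak space $H(b)\subseteq H^2$, whose reproducing kernel is
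$$K^b_\lambda(z)=\frac{1-\ol{b(\lambda)}b(z)}{1-\ol\lambda z},\qquad \lambda,z\in\D .$$
Throughout, $b$ is nonextreme, that is, $\log(1-|b|^2)\in L^1$. Its pythagorean mate $a$ is the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\T$. Then $aH^2\subseteq H(b)$, and $T=(M_z,H(b))$ is bounded (\cite{Sa94,FM16}). An \emph{invariant subspace} is a closed $T$-invariant subspace, and $[f]$ is the one generated by $f$. The \emph{inner factor} of a nonzero invariant subspace is the greatest common inner divisor of its elements. We do not distinguish between inner functions whose quotient is constant.

The problem of describing the invariant subspaces is discussed in \cite[Chapter 24]{FM16}. Sarason \cite{Sa86} solved it for $b=(1+z)/2$. Gu and Luo \cite{GL} solved it for rational $b$: every nonzero invariant subspace is $[r\theta]$, where $\theta$ is inner and $r$ is a polynomial with zeros on $\T$. For general $b$, Aleman and Malman \cite{AM} proved that a nonzero invariant subspace $\HM$ is generated by a unit vector $\varphi\in\HM\ominus z\HM$, and they expressed $\HM$ through integrability conditions involving $\varphi$. Bergman \cite{Be} deduced that $\theta aH^2\subseteq[f]$ when $f$ has inner factor $\theta$. He characterized the cyclic vectors when $\dim(aH^2)^\perp<\infty$, and when $b=(1+I)/2$ with $I$ inner. Related results on cyclicity are in \cite{FG,CGL,LMN}. In this paper we parametrize the whole lattice for every nonextreme $b$, and we find how far the description of Gu and Luo extends.

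Multiplying $b$ by a unimodular constant does not change $H(b)$. For almost every such constant the Aleksandrov-Clark measure of $b$ becomes absolutely continuous (\cite[IV-10]{Sa94}). So we always assume that
\begin{equation}\label{norm}
\frac{1-|b|^2}{|1-b|^2}\ \text{ is the Poisson integral of }\ w=|F|^2,\quad\text{where } F=\frac{a}{1-b}\in H^2 .
\end{equation}
Let $H^2(w)=F^{-1}H^2$, with the norm of $L^2(w\,dm)$. Let $\Lw$ be the space of measurable functions $g$ on $\T$ with $m(|g|>t)=o(1/t)$ as $t\to\infty$. For an inner function $\theta$ put
$$\HQ_\theta=\{q\in H^2(w):\ \ol z\theta\ol q\in N^+\},$$
and for $q\in\HQ_\theta$ put
$$\HM(\theta,q)=\Big\{f\in H(b)\cap\theta H^2:\ \frac{qf}{1-b}\in\Lw\Big\}.$$
The weak-type condition plays the role of a boundary zero. Indeed, for rational $b$ and $q=(z-\zeta)^{-j}\in\HQ_1$ it says that $f$ vanishes to order $j$ at $\zeta$.

We call a pair $(\theta,q)$ \emph{reduced} if $\theta$ is inner, $q\in H^2(w)$, $q(0)>0$, $1/q\in H^2$, the function $\Theta=\theta\ol q/q$ is inner with $\Theta(0)=0$, and
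$$\int_\T|qk|^2w\,dm=\int_\T|k|^2\,dm,\qquad k\in K_\Theta .$$
In this case $\ol z\theta\ol q=q\Theta/z$, so $q\in\HQ_\theta$. We prove three theorems.

\begin{theorem}\label{main1}
Let $b$ be any nonextreme function, normalized by \eqref{norm}.
\newline(i) The nonzero invariant subspaces of $H(b)$ are precisely the spaces $\HM(\theta,q)$ with $\theta$ inner and $q\in\HQ_\theta$. The inner factor of $\HM(\theta,q)$ is $\theta$.
\newline(ii) The map $(\theta,q)\mapsto\HM(\theta,q)$ is a bijection from the reduced pairs onto the invariant subspaces other than $\{0\}$ and $H(b)$. For reduced pairs,
$$\HM(\theta_1,q_1)\subseteq\HM(\theta_2,q_2)\iff \theta_2\text{ divides }\theta_1\text{ and }q_2/q_1\in H^2 .$$
\end{theorem}

Let $\Lat_\theta$ be the family of invariant subspaces with inner factor $\theta$. We will see that its largest element is $H_\theta=H(b)\cap\theta H^2$, and that its smallest is the closure $H^0_\theta$ of $\theta aH^2$ in $H(b)$. Define
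$$Z(b)=\{\zeta\in\T:\ \limsup_{z\to\zeta}|b(z)|=1\}.$$
For rational $b$ this is the set of zeros of $a$ on $\T$.

\begin{theorem}\label{main2}
Suppose that $Z(b)$ is finite, and let $\theta$ be inner.
\newline(i) There are chains $\mathfrak C_\zeta\subseteq\Lat_\theta$, $\zeta\in Z(b)$, each order isomorphic to a compact subset of $\R$, such that $(\HN_\zeta)\mapsto H_\theta^0+\sum_\zeta\HN_\zeta$ is an order isomorphism of $\prod_\zeta\mathfrak C_\zeta$ onto $\Lat_\theta$.
\newline(ii) If $|a|\geq|p|$ a.e.\ on $\T$ for a nonzero polynomial $p$, then there is a divisor $p_\theta$ of $p$, with zeros in $Z(b)$, such that $\Lat_\theta$ consists of the closures of $rH_\theta$, where $r$ runs over the monic divisors of $p_\theta$. These subspaces are distinct.
\end{theorem}

The bound in (ii) by itself forces $Z(b)$ to be finite, and it holds for all rational $b$. The last theorem shows that both parts of Theorem \ref{main2} are optimal.

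\begin{theorem}\label{main3}
Let $S\subseteq\R$ be nonempty and compact. Let $\omega$ be a positive function on $(0,2]$ with $\omega(t)=O(t^N)$ as $t\to0$, for every $N$. Then there is a nonextreme $b$ such that $Z(b)\subseteq\{1\}$, $|a(\xi)|\geq\omega(|1-\xi|)$ for all $\xi\in\T\setminus\{1\}$ near $1$, and $\Lat_1$ is order isomorphic to $S$.
\end{theorem}

Thus inner factors and boundary zeros with multiplicities do not suffice as soon as $a$ may decay faster than every power, even at a single point. For infinite $Z(b)$, the order of the lattice is given by Theorem \ref{main1}(ii), but we do not obtain a list as explicit as that of Theorem \ref{main2}. Any such list would have to decide when $\HQ_1=\{0\}$. This is the problem of recognizing the exposed points of the unit ball of $H^1$ (\cite[Chapter X]{Sa94}, \cite{Be}), which we do not address.

Section 1 contains an orthogonality criterion on which the paper rests. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 2, 3 and 4, respectively.

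\section{Weighted model}

\subsection{The adjoint of the shift}
For $k\in L^1$ and $\lambda\notin\T$ let
$$\Ca k(\lambda)=\int_\T\frac{k(\xi)}{1-\ol\xi\lambda}\,dm(\xi),\qquad \Ca_0k=\Ca k-\Ca k(0).$$
On $\T$ these symbols denote limits from inside the disc. By the theorems of Smirnov and Kolmogorov, $\Ca k|_\D\in N^+$ and its boundary function is in $\Lw$ (see \cite{CMR}). If $P[k]$ is the Poisson integral, then for $\lambda\in\D$
\begin{equation}\label{jump}
\Ca k(1/\ol\lambda)=-\ol{\Ca_0\ol k(\lambda)},\qquad \Ca k(\lambda)+\ol{\Ca_0\ol k(\lambda)}=P[k](\lambda).
\end{equation}
In particular $\Ca k+\ol{\Ca_0\ol k}=k$ a.e.\ on $\T$.

By \eqref{norm} and \cite[III-7]{Sa94}, the operator
$$Vh=(1-b)\,\Ca(hw)$$
is unitary from $H^2(w)$ onto $H(b)$, and it sends $(1-\ol\lambda z)^{-1}$ to a multiple of $K^b_\lambda$. The backward shift $Lq=(q-q(0))/z$ is bounded on $H^2(w)$. Checking on these kernels gives $T^*V=VL$, as observed in \cite{Be}. Therefore
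$$\HM\mapsto\HK(\HM):=V^{-1}(\HM^\perp)$$
is an order reversing bijection from the invariant subspaces of $H(b)$ onto the closed $L$-invariant subspaces of $H^2(w)$.

The space $\HQ_\theta$ is closed, since $F\HQ_\theta$ is the kernel of the Toeplitz operator with symbol $\ol{\theta F}/F$. It carries the antiunitary involution
$$q^\sharp=\ol z\theta\ol q .$$

\subsection{An orthogonality criterion}
The first lemma is a special case of Aleksandrov's theorem on the $A$-integral (see \cite{CMR}). Here is a direct proof.

\begin{lemma}\label{unique}
If $\Psi\in N^+\cap\Lw$ and $\ol\Psi\in zN^+$, then $\Psi=0$.
\end{lemma}
\begin{proof}
Let $r\in N^+\cap\Lw$ have real boundary values, and fix $\lambda\in\D$. Since $1\mp ir/t\in N^+$, as $t\to\infty$ we have
\begin{align*}
\log\Big|1\mp\frac{ir(\lambda)}{t}\Big|&\le C_\lambda\int_\T\log\Big(1+\frac{r^2}{t^2}\Big)dm
=\frac{2C_\lambda}{t}\int_0^\infty\frac{ts\,m(|r|>ts)}{1+s^2}\,ds=o(1/t),
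\end{align*}
by dominated convergence. The left side equals $\pm\operatorname{Im}r(\lambda)/t+O(t^{-2})$. So $r$ is real in $\D$, hence constant. Applying this to $\Psi+\ol\Psi$ and $i(\Psi-\ol\Psi)$ shows that $\Psi$ is constant. Since $\ol\Psi\in zN^+$, the constant is $0$.
\end{proof}

For $q\in H^2(w)$ and $f=Vh\in H(b)$, put $u=f/(1-b)=\Ca(hw)$ and define
\begin{equation}\label{psi}
\Psi_{q,f}=\Ca(q\ol hw)-q\,\Ca_0(\ol hw)\in N^+ .
\end{equation}
For small $|\lambda|$ we have $(I-\lambda L)^{-1}q=(zq-\lambda q(\lambda))/(z-\lambda)$. Taking the inner product with $h$ gives
\begin{equation}\label{series}
\Psi_{q,f}(\lambda)=\langle(I-\lambda L)^{-1}q,h\rangle_{H^2(w)}=\sum_{n\ge0}\lambda^n\langle Vq,T^nf\rangle .
\end{equation}
By \eqref{jump}, a.e.\ on $\T$ we have $\Ca(q\ol hw)=q\ol hw-\ol{\Ca_0(\ol qhw)}$ and $\Ca_0(\ol hw)=\ol hw-\ol u$. Hence
\begin{equation}\label{bdry}
\ol{\Psi_{q,f}}=\ol qu-\Ca_0(\ol qhw)\quad\text{a.e.\ on }\T .
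\end{equation}

\begin{lemma}\label{orth}
Let $q\in H^2(w)$ and $f\in H(b)$. Then $Vq\perp[f]$ if and only if
$$\ol qf\in zN^+\quad\text{and}\quad \frac{qf}{1-b}\in\Lw .$$
\end{lemma}
\begin{proof}
By \eqref{series}, $Vq\perp[f]$ means that $\Psi_{q,f}=0$. Since $1-b$ is outer, the two conditions say that $\ol qu\in zN^+\cap\Lw$. The last term of \eqref{bdry} lies in $zN^+\cap\Lw$. So the conditions hold if and only if $\ol{\Psi_{q,f}}\in zN^+\cap\Lw$. By Lemma \ref{unique}, this happens exactly when $\Psi_{q,f}=0$.
\end{proof}

\section{Invariant subspaces for arbitrary nonextreme $b$}

\subsection{One condition suffices}

\begin{lemma}\label{polar}
Let $\theta$ be inner.
\newline(i) For $q\in\HQ_\theta$ we have $\HM(\theta,q)=\{f\in H_\theta:Vq\perp[f]\}$. This space belongs to $\Lat_\theta$.
\newline(ii) If $\HM\in\Lat_\theta$, then
$$\HK(\HM)=\{q\in\HQ_\theta:\ qf/(1-b)\in\Lw\text{ for all }f\in\HM\}.$$
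In particular, $\HK(\HM)^\sharp=\HK(\HM)$.
\newline(iii) $\HK(H^0_\theta)=\HQ_\theta$, and $\Lat_\theta$ is the family of invariant subspaces between $H^0_\theta$ and $H_\theta$.
\end{lemma}
\begin{proof}
(i) If $q\in\HQ_\theta$ and $f\in H_\theta$, then $\ol qf=zq^\sharp f/\theta\in zN^+$. So Lemma \ref{orth} gives the formula, which shows that $\HM(\theta,q)$ is closed and invariant. If $f=\theta ag$ with $g\in H^2$, then $qf/(1-b)=qF\theta g\in L^1\subseteq\Lw$. Thus $\theta aH^2\subseteq\HM(\theta,q)\subseteq\theta H^2$, and the inner factor is $\theta$.

(ii) In view of (i), it is enough to show that every $q\in\HK(\HM)$ lies in $\HQ_\theta$. Put $g=\ol z\,\ol qF\in L^2$. By Lemma \ref{orth}, $gf\in N^+\cap L^1=H^1$ for all $f\in\HM$. By Beurling's theorem, $\theta$ is in the $H^2$-closure of $\HM$. Hence $g\theta\in H^1$, and $\ol z\theta\ol q\in N^+$. The last assertion holds because $|q^\sharp|=|q|$ on $\T$.

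(iii) The proof of (i) gives $\HQ_\theta\subseteq\HK(H_\theta^0)$. By (ii), $\HK(\HM)\subseteq\HQ_\theta$ for every $\HM\in\Lat_\theta$, including $H^0_\theta$. Both claims follow.
\end{proof}

A nonzero $L$-invariant subspace $\HK$ contains a function that does not vanish at $0$. So its reproducing kernel at $0$ is nonzero. We write $q_\HK$ for this kernel divided by its norm.

\begin{lemma}\label{single}
Let $\HM\in\Lat_\theta$, $\HM\neq H(b)$, and $\HK=\HK(\HM)$. Then $\HM=\HM(\theta,q_\HK)$.
\end{lemma}
\begin{proof}
By Lemma \ref{polar}, $\HM'=\HM(\theta,q_\HK)$ belongs to $\Lat_\theta$ and contains $\HM$. So $\HK'=\HK(\HM')$ satisfies $q_\HK\in\HK'\subseteq\HK$. Put $\mathcal E=\HK\ominus\HK'$. Every element of $\mathcal E$ vanishes at $0$. Also $\mathcal E^\sharp=\mathcal E$, because $\sharp$ preserves both $\HK$ and $\HK'$.

Let $g\in\mathcal E$. Then $g^\sharp(0)=0$, and therefore $zg=(Lg^\sharp)^\sharp\in\HK$. The function $zg$ vanishes at $0$, so it is orthogonal to $q_\HK$. If $q\in\HK'$ and $q(0)=0$, then $\langle zg,q\rangle=\langle g,Lq\rangle=0$. These $q$ together with $q_\HK$ span $\HK'$, so $zg\in\mathcal E$.

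Applying this to $g^\sharp$ gives $\ol zg=(zg^\sharp)^\sharp\in\mathcal E$. By iteration, $g$ is divisible in $N^+$ by every power of $z$. Hence $\mathcal E=\{0\}$ and $\HM'=\HM$.
\end{proof}

Since $H(b)=\HM(1,0)$, Lemmas \ref{polar} and \ref{single} prove Theorem \ref{main1}(i). Lemma \ref{orth} also yields a cyclicity criterion with no restriction on $b$.

\begin{corollary}
A function $f\in H(b)$ is cyclic if and only if it is outer and $qf/(1-b)\notin\Lw$ for every nonzero $q\in\HQ_1$.
\end{corollary}
\begin{proof}
A cyclic function is outer, because $1\in H(b)$ and the inclusion $H(b)\subseteq H^2$ is continuous. For outer $f$, Lemmas \ref{orth} and \ref{polar}(ii) give $\HK([f])=\{q\in\HQ_1:qf/(1-b)\in\Lw\}$.
\end{proof}

\subsection{Reduced pairs}
We use Hitt's theorem (\cite{Hi}, see also \cite{Sa88}) in the following form. Let $\mathcal Y\ne\{0\}$ be a closed subspace of $H^2$ such that $y/z\in\mathcal Y$ whenever $y\in\mathcal Y$ and $y(0)=0$. Let $g\in\mathcal Y$ be a unit vector orthogonal to $\mathcal Y\cap zH^2$. Then $\mathcal Y=g\HN$, where $\HN$ is either $H^2$ or $K_\Theta$ with $\Theta(0)=0$, and multiplication by $g$ is isometric on $\HN$.

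\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Let $\HM\in\Lat_\theta$ with $\HM\neq H(b)$, and put $\HK=\HK(\HM)$ and $q=q_\HK$. Hitt's theorem applies to $F\HK$ with $g=Fq$. It gives $\HK=q\HN$, where $k\mapsto qk$ is an isometry of $\HN$ into $H^2(w)$. Writing $Lq=qk$ with $k\in\HN$, we get $q(0)/q=1-zk\in H^2$.

Put $\psi=\theta\ol q/q$. The equality $\HK^\sharp=\HK$ reads $\ol z\psi\ol{\HN}=\HN$, where the bar denotes complex conjugation. This excludes $\HN=H^2$, which is not invariant under multiplication by $\ol z$. So $\HN=K_\Theta$ with $\Theta(0)=0$. Since $\ol z\ol{K_\Theta}=\ol\Theta K_\Theta$, we obtain $\psi\ol\Theta K_\Theta=K_\Theta$. As $1\in K_\Theta$, both $\psi\ol\Theta$ and its conjugate lie in $H^2$. Thus $\psi$ is a constant multiple of $\Theta$, and $(\theta,q)$ is reduced. By Lemma \ref{single}, $\HM=\HM(\theta,q)$.

Conversely, let $(\theta,q)$ be reduced, and put $\HK=qK_\Theta$. This is a closed subspace of $\HQ_\theta$. Since $\Theta\,\ol{(1/q)}=\theta/q\in H^2$, we have $1/q\in K_{z\Theta}$. For $k\in K_\Theta$, the function $k-k(0)q(0)/q$ therefore lies in $K_{z\Theta}$ and vanishes at $0$. Hence
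$$L(qk)=q\cdot\frac{k-k(0)q(0)/q}{z}\in qK_\Theta .$$
So $\HK=\HK(\HM)$ for an invariant subspace $\HM$ with $H^0_\theta\subseteq\HM\neq H(b)$. The constant $1$ is the reproducing kernel of $K_\Theta$ at $0$, so $q_\HK=q$. If $\theta'$ is the inner factor of $\HM$, the preceding paragraph shows that $\theta'\ol q/q$ is a constant multiple of $\Theta$. Thus $\theta'=\theta$ and $\HM=\HM(\theta,q)$. In particular, the subspace determines the pair.

For a reduced pair we have shown that
$$\HK(\HM(\theta,q))=qK_\Theta=\{g\in\HQ_\theta:\ g/q\in H^2\}.$$
The second equality holds because $\ol z\Theta\,\ol{(g/q)}=g^\sharp/q$. If $\HM(\theta_1,q_1)\subseteq\HM(\theta_2,q_2)$, then $\theta_2$ divides $\theta_1$ and $q_2\in\HK(\HM(\theta_1,q_1))$, so $q_2/q_1\in H^2$. If these two conditions hold, then $q_2\in\HQ_{\theta_2}\subseteq\HQ_{\theta_1}$, so $q_2\in\HK(\HM(\theta_1,q_1))$. The inclusion now follows from Lemma \ref{polar}(ii).
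\end{proof}

\section{Chains of invariant subspaces}

\subsection{An ordering theorem}
Fix an inner function $\theta$. Let $q\in\HQ_\theta$, $f=Vh\in H_\theta$ and $u=f/(1-b)$. Define analytic functions $\hat q$ and $\hat f$ on $\C\setminus\T$ as follows: for $\lambda\in\D$,
$$\hat q(\lambda)=q(\lambda),\qquad \hat f(\lambda)=\Ca_0(\ol hw)(\lambda),$$
$$\hat q(1/\ol\lambda)=\ol{q^\sharp(\lambda)},\qquad \hat f(1/\ol\lambda)=-\ol{\lambda\,(u/\theta)(\lambda)} .$$
We extend \eqref{psi} to $\C\setminus\T$ by
\begin{equation}\label{rankone}
\Psi_{q,f}=\Ca(q\ol hw)-\hat q\hat f .
\end{equation}
By \eqref{jump}, the function $\lambda\mapsto\ol{\Psi_{q,f}(1/\ol\lambda)}$ equals $zq^\sharp u/\theta-\Ca_0(\ol qhw)\in zN^+$. So $\Psi_{q,f}$ vanishes at $\infty$, and by \eqref{bdry} its nontangential limits from the two sides of $\T$ agree a.e.

Two results on entire functions are needed.
\begin{itemize}
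\item[(K)] An entire function that belongs to the Smirnov class of both the upper and the lower half-plane has zero exponential type (Krein; see \cite[Chapter 6]{RR}).
\item[(B)] If $G_1,G_2$ are entire of zero exponential type and $\min(|G_1(s)|,|G_2(s)|)\le C/|\operatorname{Im}s|$ for all nonreal $s$, then $G_1=0$ or $G_2=0$ (\cite[Section 35, Lemma 8]{dB}).
\end{itemize}
The next theorem holds for every nonextreme $b$. Its proof follows the plan of de Branges' ordering theorem \cite[Theorem 35]{dB}, with the product structure of \eqref{rankone} supplying the estimate.

\begin{theorem}\label{order}
Let $\HN\subseteq\HN'$ belong to $\Lat_\theta$. Suppose that the compression $A$ of $T$ to $\HN'\ominus\HN$ has spectrum $\{\zeta\}$, where $\zeta\in\T$. Then the invariant subspaces between $\HN$ and $\HN'$ are totally ordered by inclusion.
\end{theorem}
\begin{proof}
Let $P$ be the orthogonal projection onto $\HN'\ominus\HN$. For $f\in\HN'$ and $q\in\HK(\HN)$, formula \eqref{series} gives, near $0$,
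\begin{equation}\label{resolv}
\Psi_{q,f}(\lambda)=\langle(I-\lambda A^*)^{-1}PVq,Pf\rangle .
\end{equation}
The right side is analytic on $\C\setminus\{\zeta\}$. By Privalov's uniqueness theorem it equals $\Psi_{q,f}$ outside the disc as well.

Suppose that two intermediate subspaces $\HM_1,\HM_2$ are not comparable. Choose $f_j=Vh_j\in\HM_j$ and $q_j\in\HK(\HM_j)$ with $\langle Vq_1,f_2\rangle\neq0$ and $\langle Vq_2,f_1\rangle\ne0$. Write $\Psi_{jk}=\Psi_{q_j,f_k}$ and $c_{jk}=\Ca(q_j\ol{h_k}w)$. Then $\Psi_{11}=\Psi_{22}=0$, while $\Psi_{12}$ and $\Psi_{21}$ are nonzero. By \eqref{rankone}, the matrix $(c_{jk}-\Psi_{jk})=(\hat q_j\hat f_k)$ has determinant zero. Thus $(c_{12}-\Psi_{12})(c_{21}-\Psi_{21})=c_{11}c_{22}$, and
\begin{equation}\label{min}
\min(|\Psi_{12}|,|\Psi_{21}|)\le2\max_{j,k}|c_{jk}|\quad\text{on }\C\setminus\T .
\end{equation}

Let $\lambda(s)=\zeta(s-i)/(s+i)$, and put
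$$G_1(s)=\frac{\Psi_{12}(\lambda(s))}{s+i},\qquad G_2(s)=\frac{\Psi_{21}(\lambda(s))}{s+i}.$$
These functions are nonzero, and they are entire because $\Psi_{jk}(\infty)=0$. By (K) they have zero exponential type. For $\xi=\lambda(t)$ with $t\in\R$ we have
$$|1-\ol\xi\lambda(s)|=\frac{2|t-s|}{|t+i||s+i|}.$$
With $\kappa=\sum_{j,k}|q_jh_k|w\in L^1$, inequality \eqref{min} becomes
$$\min(|G_1(s)|,|G_2(s)|)\le\rho(s):=\int_\T\kappa(\xi)\,\frac{|t+i|}{|t-s|}\,dm(\xi).$$
Here $\rho(s)\le C(1+|s|)/|\operatorname{Im}s|$. Also $\rho(iy)\to0$ as $y\to\pm\infty$, by dominated convergence.

If each $G_j$ has a zero $s_j$, then the functions $G_j/(s-s_j)$ satisfy the hypothesis of (B), which is a contradiction. Otherwise one of them, say $G_1$, has no zeros, and so is a nonzero constant. Then $G_2(iy)\to0$ as $y\to\pm\infty$. An entire function of zero exponential type that is bounded on a line is constant. So $G_2=0$, again a contradiction.
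\end{proof}

\subsection{The case of finite $Z(b)$}
Let $A_\theta$ be the compression of $T$ to $H_\theta\ominus H^0_\theta$. By Lemma \ref{polar}(iii), the map $\HM\mapsto\HM\ominus H_\theta^0$ identifies $\Lat_\theta$ with the lattice of invariant subspaces of $A_\theta$.

\begin{lemma}\label{spec}
For $q\in\HQ_\theta$ and $f\in H_\theta$, the function $\Psi_{q,f}$ extends analytically across $\T\setminus Z(b)$. If $Z(b)$ is finite, then $\sigma(A_\theta)\subseteq Z(b)$.
\end{lemma}
\begin{proof}
Let $I$ be an open arc whose closure misses $Z(b)$. Then $|b|\le c<1$ a.e.\ on $I$. So $w$ and $|1-b|$ are bounded below on $I$, and $q,u\in L^2(I)$. Put $k=q\ol hw$, and consider the $N^+$ functions
$$X=q\,\Ca_0(\ol hw),\qquad Y=zq^\sharp u/\theta .$$
Their boundary values are $k-q\ol u$ and $\ol qu$, both integrable on $I$.

Let $O$ be the outer function with modulus $1$ on $I$ and $1+|X|+|Y|$ elsewhere. Then $O$ is analytic across $I$, and $X/O,Y/O\in H^1$. So on compact subarcs of $I$, the functions $X(r\xi)$ and $Y(r\xi)$ are $O(1/(1-r))$ and converge in $L^1$ as $r\to1$. By \eqref{jump} and \eqref{rankone},
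$$\Psi_{q,f}(r\xi)-\Psi_{q,f}(\xi/r)=P[k](r\xi)-X(r\xi)-\ol{Y(r\xi)}\longrightarrow0$$
in $L^1_{\rm loc}(I)$. Thus $\Psi_{q,f}$ has polynomial growth near $I$, and its distributional boundary values from the two sides coincide. It therefore extends analytically across $I$ (\cite[Section 3.1]{Ho}).

Now let $Z(b)$ be finite, so that $\Omega=\C\setminus Z(b)$ is connected. Let $Vq$ and $f$ range over $H_\theta\ominus H^0_\theta$. By \eqref{resolv} and the closed graph theorem, $\Psi_{q,f}\in\operatorname{Hol}(\Omega)$ depends continuously on each of $q$ and $f$. Hence $\Psi_{q,f}(\lambda)=\langle R(\lambda)Vq,f\rangle$ for an analytic operator function $R$ on $\Omega$. Near $0$ it is the inverse of $I-\lambda A_\theta^*$, and by analytic continuation the same is true throughout $\Omega$. This gives $\sigma(A_\theta)\subseteq Z(b)\cup\{0\}$. Each $\Psi_{q,f}$ vanishes at $\infty$, so $\lambda R(\lambda)=(\lambda^{-1}-A_\theta^*)^{-1}$ is bounded near $\infty$ by the uniform boundedness principle. Hence $0\notin\sigma(A_\theta)$.
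\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) By Lemma \ref{spec}, $H_\theta\ominus H_\theta^0$ is the direct sum of the Riesz subspaces $X_\zeta$ of $A_\theta$, $\zeta\in Z(b)$, some of which may be zero. By Runge's theorem, the Riesz projections are limits of polynomials in $A_\theta$. So each invariant subspace of $A_\theta$ is the direct sum of its intersections with the $X_\zeta$. Let $\mathfrak C_\zeta$ consist of the invariant subspaces between $H^0_\theta$ and $H_\theta^0\oplus X_\zeta$. The stated map is then an order isomorphism, and $\mathfrak C_\zeta$ is a chain by Theorem \ref{order}.

Let $(e_n)$ be an orthonormal basis of $H(b)$. The function $\HN\mapsto\sum_n2^{-n}\|P_\HN e_n\|^2$ is bounded and strictly increasing on $\mathfrak C_\zeta$. Along a monotone sequence in $\mathfrak C_\zeta$, the projections $P_\HN$ converge strongly to the projection onto a member of $\mathfrak C_\zeta$. So the range of this function is compact.

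(ii) If $\zeta\in\T$ and $p(\zeta)\ne0$, then $|b|\le c<1$ a.e.\ near $\zeta$, so $\zeta\notin Z(b)$. This justifies the remark following the theorem. Since $a$ is outer, $p/a\in H^\infty$. Hence $pH_\theta\subseteq\theta aH^2$, and $p(A_\theta)=0$. Let $p_\theta$ be the minimal polynomial of $A_\theta$, whose zeros lie in $Z(b)$.

On a nonzero $X_\zeta$, the operator $A_\theta-\zeta$ is nilpotent and its invariant subspaces form a chain. So its kernel is one-dimensional, and it is a single finite Jordan block. It follows that the invariant subspaces of $A_\theta$ are the ranges of $r(A_\theta)$, one for each monic divisor $r$ of $p_\theta$. Such an $r$ is outer. Thus the closure of $rH_\theta$ belongs to $\Lat_\theta$, and it corresponds to the range of $r(A_\theta)$.
\end{proof}

The chains depend on $\theta$, and $\Lat_\theta$ cannot be recovered by intersecting the members of $\Lat_1$ with $\theta H^2$.

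\begin{example}
Let $I=\exp\big(-\frac{1+z}{1-z}\big)$ and $b_0=(1+z)/2$. Let $b$ be a unimodular multiple of $Ib_0$ satisfying \eqref{norm}, so that $a=(1-z)/2$. We have $H(b)=K_I\oplus IH(b_0)$, with multiplication by $I$ isometric on $H(b_0)$ (\cite[II-6]{Sa94}). Hence $H_I=IH(b_0)$, and $H_I^0=I(1-z)H^2$ has codimension one in it (\cite{Sa86}). So $\Lat_I$ has two elements.

On the other hand, $\Lat_1=\{H(b)\}$. Otherwise, by the proof of Theorem \ref{main2}(ii), $L$ would have the eigenvalue $1$, that is, $(1-z)^{-1}\in H^2(w)$. This would give $P[w](r)=O(1-r)$ as $r\to1$. But $b(r)\to0$, so $P[w](r)\to1$ by \eqref{norm}.
\end{example}

\section{The chains that occur}

\subsection{Canonical systems}
The connection between entire functions of zero type in weighted $L^2$ spaces and differential equations goes back to Krein and de Branges; see \cite{DM} for its role in prediction theory. We recall the direct spectral theory in the case we need.

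Let $S\subseteq[0,1]$ be compact with $0,1\in S$. Let $\sigma$ be a positive measure with support $S$ and mass at most $1$. Put $\gamma(t)=\sigma([0,t])$ and $v(t)=(\cos\gamma(t),\sin\gamma(t))^{\mathsf T}$. For $s\in\C$, let $W(t,s)$ solve
$$\partial_tW=s\,Jvv^{\mathsf T}W,\qquad W(0,s)=I,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The indivisible intervals of the Hamiltonian $vv^{\mathsf T}$ are the components of $(0,1)\setminus S$, which we call gaps. Note that $\cos\gamma>0$ and $\det(vv^{\mathsf T})=0$. Put
$$E_t=W_{11}(t,\cdot)-iW_{21}(t,\cdot),\qquad E=E_1,\qquad \widetilde E=W_{22}(1,\cdot)+iW_{12}(1,\cdot).$$
For $t>0$, the de Branges space $\HB(E_t)$ consists of the entire functions $\Phi$ such that $\Phi/E_t$ and $\Phi^*/E_t$ lie in $H^2(\C_+)$, where $\Phi^*(s)=\ol{\Phi(\ol s)}$. Its norm is given by $\|\Phi\|^2=\pi^{-1}\int_\R|\Phi/E_t|^2dx$. We set $\HB(E_0)=\{0\}$. For $t\in S$, let $\HL_t\subseteq L^2(0,1)$ consist of the functions that vanish on $(t,1)$ and are constant on each gap. The following facts are standard (\cite[Chapter 2]{dB}, \cite[Chapter 4]{Re}, \cite{Ro}).
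\begin{itemize}
\item[(c1)] $E$ has no zeros in the closed upper half-plane, $1/((s+i)E)\in H^2(\C_+)$, and the exponential type of $E$ is $\int_0^1\sqrt{\det(vv^{\mathsf T})}\,dt=0$. In particular, $E$ is outer in $\C_+$.
\item[(c2)] $\operatorname{Re}(\widetilde E/E)\ge0$ in $\C_+$, and $\operatorname{Re}(\widetilde E/E)=|E|^{-2}$ on $\R$.
\item[(c3)] There is a unitary operator from $\HL_1$ onto $\HB(E)$ that maps $\HL_t$ onto $\HB(E_t)$ for every $t\in S$.
\item[(c4)] Each $\HB(E_t)$ is invariant under $\Phi\mapsto(\Phi-\Phi(i))/(s-i)$.
\end{itemize}

Let $x=x(z)=i(1+z)/(1-z)$, and put $w=|E(x)|^{-2}$ on $\T$. By (c1), $w$ and $\log w$ are integrable. Define $b$ by
$$\Lambda(z):=\frac{1+b(z)}{1-b(z)}=\int_\T\frac{\xi+z}{\xi-z}\,w(\xi)\,dm(\xi).$$
Then $1-|b|^2=w|1-b|^2$ on $\T$, so $b$ is nonextreme and \eqref{norm} holds with this $w$. By (c2) and the Herglotz representation, there are real constants $c_0,c_1$ with
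\begin{equation}\label{herg}
\Lambda=\widetilde E(x)/E(x)+ic_1x+ic_0 .
\end{equation}
So $\Lambda$ is analytic across $\T\setminus\{1\}$ and has positive real part there. Hence $Z(b)\subseteq\{1\}$.

\begin{lemma}\label{chain}
For this $b$, the lattice $\Lat_1$ is isomorphic to $S$ with the order reversed.
\end{lemma}
\begin{proof}
Put $U\Phi=(x+i)\Phi(x)$. Since $dm=dx/(\pi(1+x^2))$ and $E$ is outer, $U$ maps $\HB(E)$ isometrically into $H^2(w)$. On $\T$ we have $\ol z\,\ol{U\Phi}=U\Phi^*$, so the range lies in $\HQ_1$.

Conversely, let $q\in\HQ_1$. If $h$ is the reproducing kernel of $H^2(w)$ at $0$, then $q=\Psi_{q,Vh}$ by \eqref{series}. By Lemma \ref{spec}, $q$ extends analytically to $\C\setminus\{1\}$ and vanishes at $\infty$. Thus $q=U\Phi$ with $\Phi$ entire. The functions $\Phi/E$ and $\Phi^*/E$ are in the Smirnov class of $\C_+$ and in $L^2(\R)$, so $\Phi\in\HB(E)$. Hence $U\HB(E)=\HQ_1$.

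A computation gives
$$LU\Phi=U\Big(\Phi+2i\,\frac{\Phi-\Phi(i)}{s-i}\Big).$$
By (c3) and (c4), the spaces $U\HB(E_t)$, $t\in S$, are closed $L$-invariant subspaces of $\HQ_1$. They are distinct, since the $\HL_t$ are. By Lemma \ref{polar}(iii) and Theorem \ref{main2}(i), all closed $L$-invariant subspaces of $\HQ_1$ form a chain, which is isomorphic to $\Lat_1$ with the order reversed.

It remains to show that a closed subspace $\HL\subseteq\HL_1$ comparable with every $\HL_t$ is one of them. Put
$$t_-=\sup\{t\in S:\HL_t\subseteq\HL\},\qquad t_+=\inf\{t\in S:\HL\subseteq\HL_t\}.$$
Then $\HL_{t_-}\subseteq\HL\subseteq\HL_{t_+}$, and no point of $S$ lies strictly between $t_-$ and $t_+$. So $\dim(\HL_{t_+}\ominus\HL_{t_-})\le1$, and $\HL$ is one of these two spaces.
\end{proof}

\subsection{Slow decay of the mate}
We now choose $\sigma$ so that $a$ decays as slowly as required.

\begin{proof}[Proof of Theorem \ref{main3}]
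If $S$ is a single point, take $b=0$. Otherwise replace $S$ by its image under a decreasing affine map, so that $\min S=0$ and $\max S=1$. By Lemma \ref{chain}, only the lower bound for $a$ has to be arranged.

For $\xi\in\T$ and $x=x(\xi)$ we have $|1-\xi|=2/|x+i|$. So there are numbers $1\le R_1<R_2<\cdots$ tending to $\infty$ such that
$$\omega(|1-\xi|)\le|x|^{-n-3}\quad\text{for }|x|\geq R_n .$$
Let $(t_j)_{j\geq1}$ be a dense sequence in $S$, with repetitions allowed. Take $\sigma=\sum_jm_j\delta_{t_j}$, where $m_j>0$, $\sum_j m_j\le1$, and $\sum_{j>n}m_j\le1/R_{n+1}$ for all $n\ge1$.

Fix a real $x$ with $R_n\le|x|\le R_{n+1}$. The points $t_1,\dots,t_n$ cut $(0,1)$ into at most $n+1$ open intervals. On each of them $\gamma$ varies by at most $1/|x|$. After a constant rotation, the coefficient matrix $xJvv^{\mathsf T}$ on such an interval is
$$x\begin{pmatrix}-cd&-d^2\\c^2&cd\end{pmatrix},\qquad\text{where } c^2+d^2=1,\quad|d|\le1/|x| .$$
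Conjugation by $\operatorname{diag}(1,1/|x|)$ makes every entry at most $1$ in modulus. By Gronwall's inequality, the transfer matrix across an interval of length $\ell$ has norm at most $|x|e^{2\ell}$. Multiplying these bounds gives
$$\|W(1,x)\|\le e^2|x|^{n+1}.$$
By \eqref{herg}, with constants independent of $n$ and $x$,
$$\frac2{|a(\xi)|}=|1+\Lambda(\xi)|\,|E(x)|\le C|x|\,\|W(1,x)\|\le C'|x|^{n+2}.$$
Hence $|a(\xi)|\ge(2/C')\,|x|\,\omega(|1-\xi|)$ whenever $|x|\geq R_1$. This proves the bound for $\xi$ near $1$.
\end{proof}

Take $S=[0,1]$. Then $\HL_t=L^2(0,t)$, so $\HQ_1$ has no one-dimensional $L$-invariant subspace. An eigenvector of $L$ with eigenvalue $\ol\zeta\in\T$ would be a multiple of $(1-\ol\zeta z)^{-1}$, and so would lie in $\HQ_1$. Hence $T^*$ has no eigenvalue on $\T$, and no evaluation at a point of $\T$ is bounded on the polynomials in the norm of $H(b)$. Nevertheless, $H(b)$ has a continuum of invariant subspaces with trivial inner factor. An example of Poltoratski \cite{Po} had already shown, as noted in \cite{Be}, that boundary values with respect to the Aleksandrov-Clark measures cannot detect every noncyclic outer function. Lemma \ref{chain} determines the whole of $\Lat_1$ in the present examples.

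\end{document}
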